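\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}

\title[The pointwise Hodge--Riemann relations]{On the necessity of the pointwise Hodge--Riemann relations in nonabelian Hodge theory}
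\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C07, 14J60; Secondary: 32J27, 53C55}
\keywords{Bogomolov inequality, Hodge--Riemann pair, Higgs bundle, $p$-K\"ahler manifold}

\begin{abstract}
Chen and Wentworth proved the Bogomolov inequality and the nonabelian Hodge correspondence in the presence of a closed $(n-2,n-2)$-form satisfying the Hodge--Riemann relations at every point. We show that this hypothesis can be replaced neither by its cohomological version nor by positivity. The generalized Bogomolov conjecture of Pavel, Ross and Toma is false in every dimension $n\ge4$, even for Chern and Segre classes of ample bundles. On a Grassmannian, the correspondence holds for a positive rational class exactly when the class contains a Hodge--Riemann form. Every finitely presented group is the fundamental group of a compact balanced manifold with a closed, strictly strongly positive $(n-2,n-2)$-form. By contrast, a compact locally homogeneous fourfold with such a form is K\"ahler.
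\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$, let $\omega$ be a balanced metric on $X$, and let $\Omega$ be a closed real $(n-2,n-2)$-form. The \emph{pointwise Hodge--Riemann relations} in degree two are the inequalities
\begin{align}
\sigma\wedge\bar\sigma\wedge\Omega&>0 &&\text{for } 0\ne\sigma\in\Lambda^{2,0},\label{eqn:20}\\
\beta\wedge\beta\wedge\Omega&<0 &&\text{for } 0\neq\beta\in\Lambda^{1,1}_\R \text{ with } \beta\wedge\omega^{n-1}=0.\label{eqn:11}
\end{align}
If they hold everywhere and $\omega^{n-1}/(n-1)!=\omega_0\wedge\Omega$ for a positive $(1,1)$-form $\omega_0$, the metric is said to be of \emph{Hodge--Riemann type}. For such metrics Chen and Wentworth \cite{CW} established the Bogomolov inequality, the nonabelian Hodge correspondence and, when $\Omega$ is strongly positive, the Sampson--Siu theorem.

Condition \eqref{eqn:20} is a positivity condition. Condition \eqref{eqn:11} is harder to check, and the conclusions of \cite{CW} make no reference to it. There are two natural ways in which one might hope to weaken it.

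The first is to impose \eqref{eqn:11} only on cohomology classes. Pavel, Ross and Toma conjectured that this suffices for the Bogomolov inequality \cite[Conj.\ 1.4]{PRT}. They proved the conjecture for threefolds, for complex tori and for Schur polynomials in K\"ahler classes. They also proved it for Segre classes of ample bundles and for Chern classes of ample globally generated bundles, in both cases under a slope hypothesis.

The second is to keep only positivity. A manifold with a metric of Hodge--Riemann type is $(n-2)$-K\"ahler, and Fino and Mainenti \cite{FM1,FM2} showed that this alone forces the K\"ahler property in dimension three and on several classes of nilmanifolds and solvmanifolds.

We show that neither weakening is possible. More precisely:
\begin{enumerate}
\item The conjecture of Pavel--Ross--Toma is false in every dimension $n\ge4$. Every projective manifold of such a dimension has a finite cover on which it fails, in every rank $r\ge2$, for the Chern classes and for the Segre classes of an ample bundle (Theorem \ref{thm:bog}).
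\item Every finitely presented group is the fundamental group of a compact balanced manifold with a closed, strictly strongly positive $(n-2,n-2)$-form (Theorem \ref{thm:groups}). Hence no convex pointwise condition on $\Omega$ restricts the fundamental group in all dimensions.
\item On Grassmannians the theorem of Chen--Wentworth has a converse: the correspondence holds for a positive rational class if and only if that class contains a form satisfying \eqref{eqn:20} and \eqref{eqn:11} (Theorem \ref{thm:nah}).
\end{enumerate}
Positivity fails to give the Sampson--Siu theorem in every dimension $n\ge5$ (Example \ref{exa:five}). For $n=4$ we prove a result in the opposite direction: a compact locally homogeneous $2$-K\"ahler fourfold is K\"ahler (Theorem \ref{thm:four}). We do not settle the case of general fourfolds. Nor do we decide whether a compact manifold with a metric of Hodge--Riemann type must be bimeromorphic to a K\"ahler manifold.

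The reason for (1) and (3) is that cohomology tests \eqref{eqn:11} only on closed forms, whereas the entries of a curvature matrix are not closed. On a Grassmannian, the curvatures of the two tautological bundles span exactly those isotypic components of the primitive forms on which positivity does not already determine the sign. The reason for (2) is that positivity survives summation. Positive forms can therefore be produced by averaging compact subvarieties and summing over a discrete group. We do this on quotients of domains in projective space, in the tradition of \cite{Nori,GW}. To realize arbitrary groups we follow the proof by Panov and Petrunin \cite{PP} of the theorem of Taubes \cite{Taubes}.

\section{Hodge--Riemann forms and classes}

We use the positivity notions of \cite[Ch.\ III]{Dem}. A real $(p,p)$-form is \emph{strictly strongly positive} if it lies in the interior of the strongly positive cone. Equivalently, its product with every nonzero weakly positive form of complementary degree is positive. For $p=n-2$ this implies \eqref{eqn:20}. A manifold is \emph{$p$-K\"ahler} if it has a closed $(p,p)$-form lying everywhere in the interior of the weakly positive cone.

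The discriminant of a bundle $E$ of rank $r$ is $\Delta(E)=2rc_2(E)-(r-1)c_1(E)^2$.

\begin{defi}[\cite{PRT}]
Let $X$ be projective or K\"ahler. Let $\eta$ and $\Omega$ be classes of bidegrees $(n-1,n-1)$ and $(n-2,n-2)$ in the interiors of the nef cones. Then $(\eta,\Omega)$ is a \emph{Hodge--Riemann pair} if $\alpha^2\cdot\Omega<0$ for every nonzero class $\alpha$ with $\alpha\cdot\eta=0$. Here $\alpha$ lies in $N^1(X)$ in the projective setting, and in $H^{1,1}(X,\R)$ in the K\"ahler setting. It is a \emph{Bogomolov pair} if $\Delta(E)\cdot\Omega\ge0$ for every $\eta$-semistable torsion-free sheaf $E$.
\end{defi}

The conjecture states that every Hodge--Riemann pair is a Bogomolov pair. Its main source of examples rests on the theorem of Ross and Toma \cite{RT}: if $A$ is an ample bundle of rank at least $n-1$, then $(c_{n-1}(A),c_{n-2}(A))$ and $(s_{n-1}(A),s_{n-2}(A))$ are Hodge--Riemann pairs \cite[Prop.\ 3.8]{PRT}. The Segre classes are defined by $s(A)=c(A^*)^{-1}$.

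Now let $X=\Gr(k,k+m)$ with $k,m\ge2$, so that $n=km$. Let $S$ and $Q$ be the tautological subbundle and quotient bundle, and put $h=c_1(Q)$. The Schubert classes $c_2(S)$ and $c_2(Q)$ form a basis of $H^4(X)$, and their sum is $h^2$. Hence
\begin{equation}\label{eqn:disc}
\begin{aligned}
\Delta(S)&=(k+1)c_2(S)-(k-1)c_2(Q),\\
\Delta(Q)&=(m+1)c_2(Q)-(m-1)c_2(S).
\end{aligned}
\end{equation}
Every cohomology class contains a unique $\mathsf U(k+m)$-invariant form. Let $\omega\in h$ be the invariant K\"ahler form. The homogeneous metrics on $S$ and $Q$ are Hermitian--Einstein.

\begin{prop}\label{prop:grass}
Let $\Omega$ be an invariant real $(n-2,n-2)$-form, and put
$$a=\Omega\cdot c_2(S),\qquad b=\Omega\cdot c_2(Q).$$
Then \eqref{eqn:20} holds if and only if $a,b>0$. In that case, \eqref{eqn:11} holds if and only if $\Delta(S)\cdot\Omega>0$ and $\Delta(Q)\cdot\Omega>0$.
\end{prop}

\begin{proof}
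An invariant form of top degree has the same sign as its integral, so we may work at one point. The isotropy group is $K=\mathsf U(k)\times\mathsf U(m)$. Use the standard coordinates $z_{i\alpha}$, with $1\le i\le k$ and $1\le \alpha\le m$. Up to a positive factor and transposition, the normalized curvature matrices of $S^*$ and $Q$ are
$$
\Theta_{ij}=\sum_\alpha\ii dz_{i\alpha}\wedge d\bar z_{j\alpha},\qquad
\Theta'_{\alpha\beta}=\sum_i\ii dz_{i\alpha}\wedge d\bar z_{i\beta}.
$$

As a $K$-module, $\Lambda^{2,0}$ is the sum of the two inequivalent irreducible modules $\Lambda^2\C^k\otimes\Sym^2\C^m$ and $\Sym^2\C^k\otimes\Lambda^2\C^m$. By Schur's lemma they are orthogonal for the hermitian form $\sigma\wedge\bar\sigma\wedge\Omega$, which is definite or zero on each. For $i\neq j$ we have
$$
\Theta_{ii}\Theta_{jj}-\Theta_{ij}\Theta_{ji}=\frac12\sum_{\alpha,\beta}\sigma_{\alpha\beta}\wedge\bar\sigma_{\alpha\beta},\qquad
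\sigma_{\alpha\beta}=dz_{i\alpha}\wedge dz_{j\beta}+dz_{i\beta}\wedge dz_{j\alpha},
$$
and the $\sigma_{\alpha\beta}$ lie in the first summand. So the sign on that summand is the sign of $a$. By symmetry, the sign on the second is that of $b$. This proves the first statement.

The complex primitive $(1,1)$-forms decompose into three pairwise inequivalent irreducible modules,
$$
\mathfrak{sl}_k\ \oplus\ \mathfrak{sl}_m\ \oplus\ (\mathfrak{sl}_k\otimes\mathfrak{sl}_m).
$$
Again they are orthogonal for the hermitian form $\beta\wedge\bar\beta\wedge\Omega$, which is definite or zero on each. The entries of the trace-free part $\Theta^0$ of $\Theta$ lie in the first summand. The class $\Delta(S)$ is represented by a positive multiple of
$$
-\tr(\Theta^0\wedge\Theta^0)=-\sum_{i,j}\Theta^0_{ij}\wedge\overline{\Theta^0_{ij}}.
$$
Thus the form is negative on the first summand if and only if $\Delta(S)\cdot\Omega>0$. Likewise, it is negative on the second if and only if $\Delta(Q)\cdot\Omega>0$. The third summand contains $\beta=dz_{11}\wedge d\bar z_{22}$, for which $\beta\wedge\bar\beta=-\sigma\wedge\bar\sigma$ with $\sigma=dz_{11}\wedge dz_{22}$. There the form is negative by \eqref{eqn:20}.
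\end{proof}

Since $b_2(X)=1$, the cohomological Hodge--Riemann condition is empty. So $(h^{n-1},\Omega)$ is a Hodge--Riemann pair whenever $a,b>0$, in both the projective and the K\"ahler sense.

\begin{exa}\label{exa:quadric}
On $\Gr(2,4)$ we have $c_2(S)^2=c_2(Q)^2=1$ and $c_2(S)\cdot c_2(Q)=0$. Therefore
\begin{equation}\label{eqn:minus}
\Delta(S)\cdot c_2(Q)=\Delta(Q)\cdot c_2(S)=-1.
\end{equation}
For $\Omega=c_2(S)+4c_2(Q)$, the pair $(h^3,\Omega)$ is a Hodge--Riemann pair, while $\Delta(S)\cdot\Omega=-1$. This already disproves both versions of the conjecture.
\end{exa}

\begin{rmk}
Give the twist $Q\langle th\rangle$ on $\Gr(2,4)$ its homogeneous curvature, which is Griffiths positive for $t>0$. Its determinant represents $c_2(Q)+(t+t^2)h^2$, so it violates \eqref{eqn:11} when $t+t^2\le\frac12$. Dinh and Nguy\^en \cite{DN} asked whether determinants of Griffiths positive matrices are Hodge--Riemann forms. A negative answer was given earlier by Z.\ Chen \cite{Chen}.
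\end{rmk}

\section{The Bogomolov inequality}

In this section we show that the conjecture also fails for characteristic classes of ample bundles. In particular, the slope hypotheses in \cite[Thms.\ 1.6 and 1.7]{PRT} cannot be dropped.

\begin{thm}\label{thm:bog}
Let $X$ be a projective manifold of dimension $n\ge4$. There are a projective manifold $X'$, a finite surjective morphism $X'\to X$, and an ample, globally generated bundle $A$ of rank $n-1$ on $X'$ with the following property. For every $r\ge2$ there are bundles $E$ and $E'$ of rank $r$ on $X'$, semistable with respect to $c_{n-1}(A)$ and $s_{n-1}(A)$ respectively, such that
$$
\Delta(E)\cdot c_{n-2}(A)<0,\qquad \Delta(E')\cdot s_{n-2}(A)<0.
$$
\end{thm}

Put $Y=\Gr(2,4)\times\PP^{n-4}$, and let $H$ be the hyperplane class of the second factor, with $H=0$ if $n=4$. We omit pullbacks from the factors.

\begin{lem}\label{lem:ss}
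Let $f:X'\to Y$ be a finite surjective morphism from a projective manifold. Let $\eta$ be a curve class on $Y$ with $\eta\cdot h\ge0$ and $\eta\cdot H\ge0$. Then $f^*\Sym^{r-1}S$ and $f^*\Sym^{r-1}Q$ are semistable with respect to $f^*\eta$.
\end{lem}

\begin{proof}
Let $C_1$ be the conic $\{\ell\otimes\C^2:\ell\in\PP^1\}$ in $\Gr(2,\C^2\otimes\C^2)$, times a point. Let $C_2$ be a point times a line; it is not needed if $n=4$. On $C_1$ we have $S\cong\Ocal(-1)^{\oplus2}$ and $Q\cong\Ocal(1)^{\oplus2}$, and on $C_2$ both bundles are trivial. The class $\eta$ is a nonnegative combination of $[C_1]$ and $[C_2]$. So it suffices to treat $\eta=[C]$, where $C$ is one of these curves.

Let $E$ be either bundle in the statement, and let $\mathcal F\subset E$ have rank $p>0$. There is a nonzero map $\det\mathcal F\to\Lambda^pE$. Replace $C$ by a general translate. As $f$ is finite and flat, every component of $f^{-1}(C)$ maps onto $C$, so this map does not vanish identically on any component. On the normalization of a component, $E$ is a direct sum of copies of one line bundle. Hence $\det\mathcal F$ has degree at most $\frac pr\deg E$ there. Now sum over the components, with their multiplicities.
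\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bog}]
Let $L=h+H$, a very ample class, and consider the globally generated bundle
$$
A_0=Q\oplus\Ocal(H)^{\oplus(n-4)}\oplus\Ocal
$$
of rank $n-1$. We have $H^{n-3}=0$ and $s(Q)=c(S^*)=1+h+c_2(S)$. It follows that
$$
c_{n-2}(A_0)=c_2(Q)H^{n-4},\qquad s_{n-2}(A_0)=\kappa\, c_2(S)H^{n-4},
$$
where $\kappa>0$. By \eqref{eqn:minus}, both $\Delta(S)\cdot c_{n-2}(A_0)$ and $\Delta(Q)\cdot s_{n-2}(A_0)$ are negative. Fix an integer $d$ so large that they remain negative when $A_0$ is replaced by its formal twist $A_0\langle L/d\rangle$.

Choose a finite map $Y\to\PP^n$ pulling $\Ocal(1)$ back to $L$. Choose a finite map $X\to\PP^n$, and compose it with $[z_i]\mapsto[z_i^d]$ and then with a general automorphism of $\PP^n$. By Kleiman's transversality theorem \cite{Kleiman}, the fiber product $X\times_{\PP^n}Y$ is smooth of pure dimension $n$. Let $X'$ be a component and $f:X'\to Y$ the projection. Then $X'$ is finite and surjective over both factors. By construction $f^*L=dM$, for an ample, globally generated line bundle $M$ pulled back from $X$.

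The bundle $A=f^*A_0\otimes M$ is ample and globally generated. Its Chern and Segre classes are the pullbacks of those of $A_0\langle L/d\rangle$. The classes $c_{n-1}(A)$ and $s_{n-1}(A)$ are nef \cite{FL}, so they are nonnegative on $f^*h$ and $f^*H$. Lemma \ref{lem:ss} therefore applies to
$$E=f^*\Sym^{r-1}S,\qquad E'=f^*\Sym^{r-1}Q.$$
Finally, for any bundle $W$ of rank two, the splitting principle gives
$$
\Delta(\Sym^{r-1}W)=\frac{r^2(r^2-1)}{12}\,\Delta(W).
$$
The two inequalities follow from the choice of $d$.
\end{proof}

\begin{rmk}
The pullback of $A$ to any further finite cover is ample. So in these examples the cohomological Hodge--Riemann relations hold on every smooth finite cover of $X'$. The last formula also shows that $\Delta(E)\cdot c_{n-2}(A)/r^2$ is not bounded below.
\end{rmk}

\section{The Sampson--Siu theorem and fundamental groups}

In this section we keep positivity and drop \eqref{eqn:11}.

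\begin{thm}\label{thm:groups}
Let $G$ be a finitely presented group and let $q\ge1$. There is a compact complex manifold $X$, of some dimension $n>q$, such that $\pi_1(X)\cong G$ and $X$ carries a closed, strictly strongly positive $(n-j,n-j)$-form for every $1\le j\le q$.
\end{thm}

For $j=1$, such a form is the $(n-1)$-st power of a balanced metric \cite{Mic}. The case $q=1$ is known from the twistor spaces of \cite{Taubes}. The forms will be obtained by averaging complete intersections.

\begin{lem}\label{lem:average}
Let $M$ be a projective manifold of dimension $n$, and let $1\le p<n$. Let $Z\subset M$ be a closed set which is a countable union of semialgebraic sets of real dimension less than $2p$, and let $x\notin Z$. Then there is a smooth, closed, strongly positive $(p,p)$-form with compact support in $M\setminus Z$ which is strictly strongly positive at $x$.
\end{lem}

\begin{proof}
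Let $L$ be very ample and put $\mathcal S=H^0(M,L)^{\oplus p}$. Write $\mathcal S_y$ for the subspace of tuples $s=(s_1,\dots,s_p)$ vanishing at $y$. For $y\ne x$, vanishing at $y$ imposes $2p$ independent real conditions on $\mathcal S_x$. Hence the elements of $\mathcal S_x$ that vanish somewhere on $Z$ form a set of measure zero. Choose $s^0\in\mathcal S_x$ outside this set. Choose a smooth function $\rho\ge0$ on $\mathcal S$ with $\rho(s^0)>0$, with compact support so small that no element of the support vanishes anywhere on $Z$.

The incidence variety $\mathcal I=\{(y,s):s(y)=0\}$ is a vector bundle over $M$ and is proper over $\mathcal S$. Let $d\lambda$ be a Lebesgue volume form on $\mathcal S$. Pull $\rho\,d\lambda$ back to $\mathcal I$ and integrate over the fibers of $\mathcal I\to M$. The result is a smooth closed $(p,p)$-form $\Xi$ with compact support in $M\setminus Z$. In a local trivialization of $L$,
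$$
\Xi(y)=\int_{\mathcal S_y}\rho(s)\,\bigwedge_{i=1}^p\ii ds_i(y)\wedge\overline{ds_i(y)}\ d\lambda_y(s),
$$
where $d\lambda_y$ is a Lebesgue measure on $\mathcal S_y$. So $\Xi$ is strongly positive.

Let $\varphi\ne0$ be a weakly positive $(n-p,n-p)$-form at $x$. The product of $\varphi$ with $\bigwedge_i\ii ds_i(x)\wedge\overline{ds_i(x)}$ is a nonnegative real polynomial in $s\in\mathcal S_x$. It is not identically zero, because $s\mapsto ds(x)$ maps $\mathcal S_x$ onto $(T_x^*M)^{\oplus p}$. Hence it is positive almost everywhere, and $\varphi\wedge\Xi(x)>0$.
\end{proof}

We use the following four results.
\begin{enumerate}
\item[(a)] For every finitely presented $G$ there is a cocompact discrete subgroup $\Gamma\subset\mathsf{SO}_0(1,4)$ whose quotient by the subgroup generated by its torsion elements is isomorphic to $G$ (Panov--Petrunin \cite[\S1]{PP}).
\item[(b)] If a group acts properly discontinuously on a connected, simply connected manifold, the fundamental group of the orbit space is the quotient by the subgroup generated by the elements having fixed points (Armstrong \cite{Arm}).
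\item[(c)] Resolving quotient singularities does not change the fundamental group (Koll\'ar \cite[Thm.\ 7.8]{Kol}).
\item[(d)] Compact reduced complex spaces have a canonical resolution by blow-ups, to which all isomorphisms between open subsets lift (Bierstone--Milman \cite{BM}).
\end{enumerate}

Fix $\Gamma$ as in (a). Let $\mathbb H$ be the quaternions, and regard $\Sigma=\mathbb H^2$ as $\C^4$ by right multiplication. For $\xi=(\xi_0,\xi')\in\R\oplus\mathbb H=\R^{1,4}$, define a hermitian form on $\Sigma$ by
$$
b_\xi(u,u')=\xi_0(|u|^2+|u'|^2)+2\operatorname{Re}(\bar u\,\xi'u').
$$
It is positive definite if $\xi_0>|\xi'|$. If $\xi_0=|\xi'|>0$, it is semidefinite and its kernel is a complex plane $\Sigma_\xi$. The group $\mathsf{Sp}(1,1)$ preserves this space of forms. The relation $b_{g\xi}(gs)=b_\xi(s)$ defines the double cover $\mathsf{Sp}(1,1)\to\mathsf{SO}_0(1,4)$. For a subgroup $A\subset\Gamma$, write $\widetilde A$ for its preimage.

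By Selberg's lemma there is a finite quotient $\Gamma\to F$ with torsion-free kernel. Finite subgroups of $\Gamma$ inject into $F$. Let $\widetilde\Gamma$ act on $V_0=\Sigma\otimes\C[F]$ by
$$g(s\otimes e_f)=gs\otimes e_{\bar gf},$$
where $\bar g$ is the image of $g$ in $F$.

\begin{lem}\label{lem:eigen}
Let $A\subset\Gamma$ be finite, and let $V_\chi\ne0$ be the eigenspace in $V_0$ of a character $\chi$ of $\widetilde A$. Then $V_\chi$ is not contained in any $\Sigma_\xi\otimes\C[F]$. Moreover, an element of $\widetilde\Gamma$ which acts on $V_\chi$ as a scalar belongs to $\widetilde A$.
\end{lem}

\begin{proof}
Necessarily $\chi(-1)=-1$. For $s\in\Sigma$, the vector
$$
v_s=\frac12\sum_{g\in\widetilde A}\chi(g)^{-1}\,gs\otimes e_{\bar g}
$$
lies in $V_\chi$, and its coefficient of $e_1$ is $s$. This gives the first statement.

Suppose $g$ acts on $V_\chi$ as a scalar. Since $v_s$ is supported on the image of $A$ in $F$, the element $\bar g$ lies in that image. After multiplying $g$ by an element of $\widetilde A$, we may assume $\bar g=1$. Comparing coefficients of $e_1$ now shows that $g$ is a scalar on $\Sigma$. Hence $g=\pm1$.
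\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Put $N=q+2$ and $V=V_0\otimes\C^N$, with the trivial action on $\C^N$. Then $\Gamma$ acts on the space of lines $\PP(V)$, of dimension $n=4|F|N-1$. Define
$$
\mathcal N=\bigcup_{\xi}\PP(\Sigma_\xi\otimes\C[F]\otimes\C^N),\qquad U=\PP(V)\setminus\mathcal N,
$$
where $\xi$ runs over the $3$-sphere of future null rays.

If $W\subset V_0$ is a subspace not containing $V_\chi$, then $\PP(W\otimes\C^N)$ meets $\PP(V_\chi\otimes\C^N)$ in complex codimension at least $N$. So Lemma \ref{lem:eigen} gives the following, for every $A$ and $\chi$ as in that lemma:
\begin{itemize}
\item[$(*)$] The set $\mathcal N$, and the fixed set of each $\gamma\in\Gamma\setminus A$, meet $\PP(V_\chi\otimes\C^N)$ in semialgebraic sets of real codimension at least $2N-3=2q+1$.
\end{itemize}

\emph{Step 1: the manifold.} Extend $b_\xi$ to $V$ using the standard inner product on $\C[F]\otimes\C^N$. For $v\ne0$, the linear function $\xi\mapsto b_\xi(v)$ is positive on the open future cone. It is therefore the Lorentz product with a nonzero vector $\mu(v)$ in the closed future cone. The vector $\mu(v)$ is null if and only if $b_\xi(v)=0$ for some future null $\xi$, that is, if and only if $[v]\in\mathcal N$.

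Thus $\mu$ induces a continuous equivariant map from $\PP(V)$ to the closed ball compactifying hyperbolic $4$-space, and $U$ is the preimage of the open ball. The restriction of this map to $U$ is proper. So $\Gamma$ acts on $U$ properly discontinuously and cocompactly.

By $(*)$ with $A$ trivial, $\mathcal N$ has real codimension at least three. Hence $U$ is connected and simply connected. An element of $\Gamma$ with a fixed point in $U$ has finite order. Conversely, suppose $\gamma$ has finite order and let $A=\langle\gamma\rangle$. Then $\widetilde A$ is abelian, so it has an eigenspace $V_\chi\neq0$. By $(*)$, the set $\PP(V_\chi\otimes\C^N)$ meets $U$, so $\gamma$ has a fixed point in $U$.

Let $X$ be the canonical resolution of $\Gamma\backslash U$. By (a), (b) and (c), $\pi_1(X)\cong G$.

\emph{Step 2: local projective models.} Fix $x\in X$, lying over the orbit of $u\in U$, and let $H=\Gamma_u$, a finite group. The set
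$$U_H=\{y\in U:\Gamma_y\subset H\}$$
is an $H$-invariant open neighborhood of $u$, and $H\backslash U_H\to\Gamma\backslash U$ is a local isomorphism. Let $M\to H\backslash\PP(V)$ be the canonical resolution; it is a projective manifold. Let $Z\subset M$ be the complement of the preimage of $H\backslash U_H$. By (d) there is a local biholomorphism
$$f:M\setminus Z\to X,$$
and $x=f(x')$ for some $x'$.

We claim that $Z$ is a countable union of semialgebraic sets of real dimension less than $2(n-q)$. The space $\PP(V)$ is a finite union of strata
$$
P=\{y\in\PP(V_\chi\otimes\C^N):H_y=A\},
$$
where $A\subset H$ and $\chi$ is a character of $\widetilde A$. A nonempty stratum is Zariski open in $\PP(V_\chi\otimes\C^N)$. The isomorphism class of the representation of $A$ on $T_y\PP(V)$ does not depend on $y\in P$. So the germs of $H\backslash\PP(V)$ at the images of the points of $P$ are all isomorphic. By (d), the fibers of the resolution over these points have a constant dimension $e$, and $\dim_\C P+e\le n$.

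The complement of $U_H$ is the union of $\mathcal N$ and the fixed sets of the countably many $\gamma\notin H$. By $(*)$, each of these meets $P$ in real codimension at least $2q+1$. The corresponding part of $Z$ thus has real dimension at most
$$2(\dim_\C P+e)-2q-1<2(n-q).$$
This proves the claim.

\emph{Step 3: the forms.} Let $1\le j\le q$. Apply Lemma \ref{lem:average} with $p=n-j$ at the point $x'$, and push the resulting form forward by $f$. This is possible because $f$ is a local biholomorphism and the form has compact support. We obtain a smooth, closed, strongly positive $(n-j,n-j)$-form on $X$ which is strictly strongly positive near $x$. As $X$ is compact, a finite sum of such forms is strictly strongly positive everywhere.
\end{proof}

\begin{cor}
Let $X$ be as in Theorem \ref{thm:groups} with $q=2$, and let $\Omega$ be its $(n-2,n-2)$-form.
\begin{enumerate}
\item At each point, $\Omega$ belongs to every convex set of forms that contains the $(n-2)$-nd powers of all positive $(1,1)$-forms.
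\item If $b_1(G)$ is odd, then for every hermitian metric on $X$ there is a harmonic map $X\to S^1$ which is not pluriharmonic.
\end{enumerate}
\end{cor}

\begin{proof}
The convex hull of these powers is dense in the strongly positive cone, so it contains the interior of that cone. This gives (1).

For (2), let $\mathcal H$ be the space of real $1$-forms $\alpha$ with $d\alpha=dJ\alpha=0$. It is invariant under $J$. It injects into $H^1(X,\R)$, because pluriharmonic functions on $X$ are constant. If every harmonic map to $S^1$ were pluriharmonic, then $\mathcal H$ would map onto $H^1(X,\R)$, and $b_1$ would be even.
\end{proof}

\begin{exa}\label{exa:five}
Let $n\ge5$ and $U=\PP^n\setminus(\PP^2\sqcup\PP^{n-3})$, for complementary linear subspaces. Let $\mathbb Z$ act on $U$ by $[z:w]\mapsto[2z:w]$. The quotient is a compact manifold with fundamental group $\mathbb Z$. The removed set has complex codimension at least three, so Step 3 applies with $M=\PP^n$ and $q=2$. Thus the Sampson--Siu theorem fails under positivity alone in every dimension $n\ge5$.
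\end{exa}

\section{The nonabelian Hodge correspondence}

We now prove the converse to the theorem of Chen and Wentworth on Grassmannians. There is only one notion of slope stability here, since $b_2=1$.

\begin{thm}\label{thm:nah}
Let $X=\Gr(k,k+m)$ with $k,m\ge2$. Let $\Omega\in H^{2n-4}(X,\mathbb Q)$ be a class for which $a=\Omega\cdot c_2(S)$ and $b=\Omega\cdot c_2(Q)$ are positive. The following are equivalent.
\begin{enumerate}
\item There is a balanced metric of Hodge--Riemann type on $X$ whose $(n-2,n-2)$-form represents $\Omega$.
\item Every polystable bundle $E$ satisfies $\Delta(E)\cdot\Omega\ge0$, with equality only if $E$ is projectively flat.
\item Every polystable Higgs bundle $(E,\theta)$ with $\ch_1(E)\cdot h^{n-1}=0$ and $\ch_2(E)\cdot\Omega=0$ comes from a flat bundle.
\item $\dfrac{k-1}{k+1}<\dfrac ab<\dfrac{m+1}{m-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\delta_S=\Delta(S)\cdot\Omega$ and $\delta_Q=\Delta(Q)\cdot\Omega$. By \eqref{eqn:disc}, condition (4) says that $\delta_S$ and $\delta_Q$ are both positive.

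Assume (4), and represent $\Omega$ by its invariant form. By Proposition \ref{prop:grass}, this form satisfies \eqref{eqn:20} and \eqref{eqn:11} for the invariant K\"ahler form $\omega$. The form $\omega\wedge\Omega$ is invariant, and $h^2\cdot\Omega=a+b>0$, so it is a positive multiple of $\omega^{n-1}$. This gives (1).

That (1) implies (2) and (3) is the content of \cite[Cor.\ 3.4 and Thm.\ 5.1]{CW}.

The bundles $S$ and $Q$ are polystable. They are not projectively flat, since their discriminants are nonzero. So (2) implies (4).

Finally, suppose (4) fails. Since $\frac{k-1}{k+1}<1<\frac{m+1}{m-1}$, one of the rational numbers $\delta_S,\delta_Q$ is positive and the other is nonpositive. Choose integers $i,j\ge0$, not both zero, with $i\delta_S+j\delta_Q=0$, and put
$$
E=(\End S)^{\oplus i}\oplus(\End Q)^{\oplus j}.
$$
This bundle is Hermitian--Einstein with $c_1(E)=0$, so it is polystable. We have
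$$\ch_2(E)=-i\Delta(S)-j\Delta(Q),$$
and hence $\ch_2(E)\cdot\Omega=0$. On the other hand, $\Delta(S)$ and $\Delta(Q)$ are linearly independent by \eqref{eqn:disc}, so $\ch_2(E)\ne0$. Thus $E$ admits no flat connection, and (3) fails for $(E,0)$.
\end{proof}

\begin{rmk}
The implications from (4) to (1) to (2) do not use the rationality of $\Omega$. By duality, the convex cone in $H^4(X,\R)$ generated by the discriminants of all polystable bundles is spanned by $\Delta(S)$ and $\Delta(Q)$.
\end{rmk}

\section{Rigidity in dimension four}

Example \ref{exa:five} has no analogue in dimension three, where a closed positive $(n-2,n-2)$-form is a K\"ahler form. In this last section we show that there is no locally homogeneous analogue in dimension four.

We call a compact complex manifold \emph{locally homogeneous} if it is of the form $\Gamma\backslash G/K$, where a Lie group $G$ acts transitively on $G/K$ preserving a complex structure and a hermitian metric, and $\Gamma\subset G$ acts freely. This includes all compact quotients of Lie groups with left-invariant complex structure.

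\begin{thm}\label{thm:four}
A compact, locally homogeneous, $2$-K\"ahler manifold of complex dimension four has an invariant K\"ahler metric.
\end{thm}

The $2$-K\"ahler form is not assumed to be invariant. For nilmanifolds and some solvmanifolds the result is due to Fino and Mainenti \cite{FM1,FM2}. In dimension five there are non-K\"ahler $3$-K\"ahler nilmanifolds \cite{AB}.

The proof rests on the following criterion, which holds on any compact fourfold. It refines, in this dimension, the fact that a balanced astheno-K\"ahler metric is K\"ahler \cite{MT}.

\begin{prop}\label{prop:criterion}
Let $\omega$ be a hermitian metric on a compact complex fourfold, and let $\phi$ be a $(3,1)$-form with $\omega\wedge\phi=0$. If $\Psi=\frac12\omega^2+\phi+\bar\phi$ is closed and $\Psi\wedge\Psi>0$ everywhere, then $d\omega=0$.
\end{prop}

\begin{proof}
Norms are normalized by $\psi\wedge*\bar\psi=|\psi|^2\vol$. Primitive $(3,1)$-forms are anti-self-dual, so $\Psi\wedge\Psi=(6-2|\phi|^2)\vol$. Hence $|\phi|^2<3$.

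Write $\partial\omega=\tau+\omega\wedge\alpha$, where $\tau$ is a primitive $(2,1)$-form and $\alpha$ is a $(1,0)$-form. The $(3,2)$-component of $d\Psi=0$ is
\begin{equation}\label{eqn:32}
\omega\wedge\partial\omega+\dbar\phi=0.
\end{equation}
Therefore $\dbar(\omega\wedge\partial\omega)=0$, and $d(\omega^2\wedge\partial\omega)=\dbar\omega\wedge\omega\wedge\partial\omega$. By Stokes' theorem and the classical Hodge--Riemann relations,
\begin{equation}\label{eqn:int}
0=\int\ii\omega\wedge\partial\omega\wedge\dbar\omega=\int(6|\alpha|^2-|\tau|^2)\vol .
\end{equation}
Next, multiply \eqref{eqn:32} by $\omega$ and use $\omega\wedge\phi=0$. This gives
$$
\omega^3\wedge\alpha=-\omega\wedge\dbar\phi=\dbar\omega\wedge\phi=\bar\tau\wedge\phi .
$$
The left side has norm $6|\alpha|$. The norm of the right side is the maximum of $|\bar\tau\wedge\phi\wedge\zeta|$ over unit $(0,1)$-forms $\zeta$, and
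$$|\bar\tau\wedge\phi\wedge\zeta|\le|\tau|\,|\phi\wedge\zeta|\le|\tau|\,|\phi|.$$
Thus $12|\alpha|^2\le|\tau|^2$ pointwise. Together with \eqref{eqn:int}, this forces $\alpha=0$ and $\tau=0$.
\end{proof}

To produce such a form $\Psi$ we use a degree argument. It is modeled on Donaldson's constraint manifolds with negative tangents for $2$-forms on $4$-manifolds \cite{Don}.

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $\Omega$ be a $2$-K\"ahler form and $g_0$ an invariant hermitian metric. All other forms below are invariant.

Let $\mathcal A$ be the finite-dimensional space of real invariant $4$-forms, with the product $\Psi\cdot\Psi'=\Psi\wedge\Psi'/\vol_{g_0}$. Split it as $\mathcal A^+\oplus\mathcal A^-$ using the Hodge star of $g_0$. By the Lefschetz decomposition, $\mathcal A^-$ consists of the forms $g_0\wedge\beta+\phi+\bar\phi$, where $\beta$ is a primitive real $(1,1)$-form and $\phi$ is a primitive $(3,1)$-form.

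Let $\mathcal E\subset\mathcal A$ be the space of differentials of invariant $3$-forms. By Stokes' theorem, $\mathcal E$ is isotropic and $\mathcal E^\perp$ is the space of closed forms in $\mathcal A$. Choose $\mathcal E\subset\mathcal L\subset\mathcal E^\perp$ so that $\mathcal L/\mathcal E$ is a maximal positive definite subspace of $\mathcal E^\perp/\mathcal E$. Then $\dim\mathcal L=\dim\mathcal A^+$. The product is nonnegative on $\mathcal L$, and the null vectors of $\mathcal L$ lie in $\mathcal E$. Hence $\mathcal L$ is the graph of a linear map $B:\mathcal A^+\to\mathcal A^-$ with $\|B\|\le1$.

Let $\mathcal D$ be the set of triples $(t,\omega,\phi)$, where $t\in[0,1]$, $\omega$ is a hermitian metric and $\phi$ is a $(3,1)$-form, subject to
$$
\omega^4=g_0^4,\qquad g_t\wedge\phi=0,\qquad \Psi\cdot\Psi>0.
$$
Here $g_t=(1-t)g_0+t\omega$ and $\Psi=\frac12\omega^2+\phi+\bar\phi$. Multiplication by $g_t$ maps the invariant $(3,1)$-forms onto the invariant $(4,2)$-forms. So $\mathcal D$ is a manifold which submerses onto $[0,1]$, with fibers of dimension $\dim\mathcal A^-$. Define
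$$
\Phi:\mathcal D\to\mathcal A^-,\qquad \Phi(t,\omega,\phi)=\Psi^--tB\Psi^+ .
$$
By Proposition \ref{prop:criterion}, a zero of $\Phi$ with $t=1$ gives a K\"ahler metric.

Write $\lambda_1\ge\dots\ge\lambda_4$ for the eigenvalues of $\omega$ with respect to $g_0$; their product is $1$. At a zero with $t=0$ we have $\phi=0$, and $\omega^2$ is self-dual. The latter means that $\lambda_i\lambda_j=1$ for all $i\ne j$, so $\omega=g_0$. The differential there is $(\beta,\phi)\mapsto g_0\wedge\beta+\phi+\bar\phi$, an isomorphism onto $\mathcal A^-$. Thus there is exactly one zero with $t=0$, and it is regular. By homotopy invariance of the degree modulo two, it remains to show that $\Phi^{-1}(0)$ is compact.

We first bound $\phi$. Let $\mu_i=1-t+t\lambda_i$, and let $c_{ij}$ be the coefficients of $\phi$ in a $g_0$-unitary coframe diagonalizing $\omega$. Here $i$ is the missing holomorphic index and $j$ is the antiholomorphic index. Since $\phi$ is $g_t$-primitive,
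$$
0<\Psi\cdot\Psi=6-2\sum_{i,j}|c_{ij}|^2\,\mu_i/\mu_j\le6 .
$$
Consequently, with norms taken with respect to $g_0$,
\begin{equation}\label{eqn:dom}
|\phi|^2\le\frac{3\mu_1}{\mu_4}\le\frac{3\lambda_1}{\lambda_4}=3\lambda_1^2\lambda_2\lambda_3\le3(\lambda_1\lambda_2)^2\le3\,\big|\tfrac12\omega^2\big|^2 .
\end{equation}

We claim that $\Psi\cdot\Psi\ge c|\Psi|^2$ on $\Phi^{-1}(0)$, for some $c>0$. If not, there is a sequence of zeros along which $t$ converges and $\Psi/|\Psi|$ converges to a nonzero null vector $\Psi_\infty$ in the graph of $tB$. This graph is positive definite for $t<1$. So the limiting value of $t$ is $1$, and $\Psi_\infty\in\mathcal E$ is exact. The $(2,2)$-component of $\Psi_\infty$ is strongly positive, and it is nonzero by \eqref{eqn:dom}. Hence $\int\Psi_\infty\wedge\Omega>0$, contradicting Stokes' theorem. This proves the claim.

Since $\Psi\cdot\Psi\le6$, the forms $\Psi$ are bounded on $\Phi^{-1}(0)$. A bound on $\lambda_1\lambda_2$, together with $\lambda_1\lambda_2\lambda_3\lambda_4=1$, confines $\omega$ to a compact set of metrics. Finally $|\Psi|\ge\lambda_1\lambda_2\ge1$, so $\Psi\cdot\Psi\ge c$. Thus $\Phi^{-1}(0)$ is compact.
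\end{proof}

\end{document}
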